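\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[One-sided bounds on the pressure in bounded domains]{Regularity of the Navier--Stokes equations in bounded domains under one-sided bounds on the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
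Seregin and \v{S}ver\'ak proved that a solution of the Navier--Stokes equations in $\R^3$ stays smooth as long as the pressure $p$ is bounded from below or the Bernoulli function $p+\frac12|u|^2$ is bounded from above. We prove both criteria, up to the boundary, in every smooth bounded domain under the Navier slip condition with arbitrary friction. The bound may be a function in a Kato type class; for instance, $p_-\in L^\infty(0,T;L^q)$ with $q>\frac32$ is sufficient. The main step is an estimate of the slip velocity at each fixed time, which we derive from the one-sided bound itself. For the no-slip condition we obtain the same conclusion under an additional one-sided assumption on the normal derivative of the pressure at the wall.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Om\subset\R^3$ be a bounded domain with smooth boundary and outer unit normal $n$, and let $0<T<\infty$. We consider the Navier--Stokes equations
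\begin{align}\label{NS}
u_t-\De u+(u\cdot\na)u+\na p=0,\qquad \dv u=0\quad\mbox{in }\Om\times(0,T),\qquad \int_\Om p\,dx=0,
\end{align}
with the Navier slip condition
\begin{align}\label{navier}
u\cdot n=0,\qquad (2\,{\mathbb D}u\,n)_{\rm tan}+Au=0\quad\mbox{on }\pa\Om\times(0,T).
\end{align}
Here ${\mathbb D}u$ is the symmetric part of $\na u$, and $A=A(x)$ is a symmetric linear map of the tangent plane at $x\in\pa\Om$ which depends smoothly on $x$. The usual friction law is $A=\alpha I$ with $\alpha\ge0$. Another choice of $A$ gives the condition $\curl u\times n=0$. We write
\[
\Phi=p+\tfrac12|u|^2
\]
for the Bernoulli function, and $f_\pm=\max(\pm f,0)$.

The natural scaling of the equations is $(u,p)\mapsto(\lambda u,\lambda^2p)(\lambda x,\lambda^2t)$. It preserves the norm of $p$ in $L^r(0,T;L^q)$ when $\frac2r+\frac3q=2$, and also the supremum of the Newtonian potential of $|p|$.

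Many regularity criteria are stated in terms of the pressure. S. Kaniel \cite{Ka} showed that $p\in L^\infty(0,T;L^q(\Om))$ with $q>\frac{12}5$ implies regularity under the no-slip condition. L. C. Berselli and G. P. Galdi \cite{BG} reached the scaling invariant classes in the whole space. See also K. Kang and J. Lee \cite{KL}, M. Struwe \cite{St}, and the account in T. Barker and W. Wang \cite{BW}. For slip conditions, the pressure was studied by H.-O. Bae, H. J. Choe and B. J. Jin \cite{BCJ} in the half-space, and by A. Kubica, B. Nowakowski and W. M. Zaj\c{a}czkowski \cite{KNZ} and J. Neustupa, \v{S}. Ne\v{c}asov\'a and P. Ku\v{c}era \cite{NNK} in other domains.

These criteria restrict the size of $p$ or of $\na p$. G. Seregin and V. \v{S}ver\'ak \cite{SS} discovered that, for the Cauchy problem in $\R^3$, a bound from one side is enough. A solution stays smooth if
\begin{align}\label{onesided}
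p\ge-g\qquad\mbox{or}\qquad \Phi\le g,
\end{align}
where $g$ is a constant, or more generally a function whose Newtonian potential is suitably controlled. J. Ne\v{c}as and J. Neustupa \cite{NN} gave an interior criterion which combines a condition on $p_-$ with a condition on the velocity.

It is natural to ask whether \eqref{onesided} also excludes singularities on a wall. A flat wall without friction can be removed by reflection. We are not aware of an answer for a curved wall or for a wall with friction. The proof in \cite{SS} rests on an identity between $p$ and $u\otimes u$ at each fixed time. In a domain, the viscosity adds to this identity a boundary integral of the vorticity. Under \eqref{navier} it becomes a boundary integral of the velocity, which the energy does not control at a fixed time.

We give an affirmative answer for all boundary conditions \eqref{navier}. Denote by $\cK_T$ the class of nonnegative functions $g\in L^\infty(0,T;L^{3/2}(\Om))$ such that
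\begin{align}\label{kato}
\lim_{R\to0}\ \sup_{0<t<T}\ \sup_{y\in\overline\Om}\ \int_{\Om\cap B_R(y)}\frac{g(x,t)}{|x-y|}\,dx=0.
\end{align}
By H\"older's inequality, $g\in\cK_T$ whenever $g\ge0$ and $\sup_t\|g(t)\|_{L^q(\Om)}<\infty$ for some $q>\frac32$.

\begin{theo}\label{thm-slip}
Let $(u,p)$ be a smooth solution of \eqref{NS}, \eqref{navier} on $[0,T)$. Assume one of the following conditions:
\begin{itemize}
\item[(A)] $p_-\in\cK_T$;
\item[(B)] $\Phi_+\in\cK_T$ and $\Phi_+|_{\pa\Om}\in L^\infty(0,T;L^1(\pa\Om))$.
\end{itemize}
Then
\begin{align}\label{H1}
\sup_{0\le t<T}\|u(t)\|_{H^1(\Om)}<\infty,
\end{align}
and hence the solution continues smoothly beyond $T$.
\end{theo}

Thus, if $T$ is the first singular time, then $\|p_-(t)\|_{L^q(\Om)}$ is unbounded as $t\to T$ for every $q>\frac32$, and
\[
\liminf_{t\to T}\ \min_{\overline\Om}p(\cdot,t)=-\infty,\qquad \limsup_{t\to T}\ \max_{\overline\Om}\Phi(\cdot,t)=+\infty.
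\]
For the no-slip condition the same proof gives the following criterion.

\begin{theo}\label{thm-noslip}
Let $(u,p)$ be a smooth solution of \eqref{NS} on $[0,T)$ with $u=0$ on $\pa\Om$. Assume that $p_-\in\cK_T$ or $\Phi_+\in\cK_T$, and that
\begin{align}\label{wall}
(\pa_np)_-\in L^\infty(0,T;L^1(\pa\Om)).
\end{align}
Then \eqref{H1} holds.
\end{theo}

\begin{rem}
\begin{itemize}
\item[(1)] Theorem \ref{thm-slip} requires no convexity of $\Om$, and no sign or smallness of $A$.
\item[(2)] We do not know whether \eqref{wall} can be dropped from Theorem \ref{thm-noslip}. The question is therefore settled here for the Navier conditions, but only conditionally for the no-slip condition.
\end{itemize}
\end{rem}

Both theorems are deduced from a scaling invariant bound for the velocity and the pressure, valid up to the boundary.

\begin{theo}\label{thm-morrey}
Under the hypotheses of Theorem \ref{thm-slip} or of Theorem \ref{thm-noslip},
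\[
\sup_{0\le t<T}\ \sup_{y\in\overline\Om,\ r>0}\ \frac1r\int_{\Om\cap B_r(y)}\big(|u|^2+|p|\big)\,dx<\infty.
\]
\end{theo}

Two ideas come from \cite{SS}: radial test fields turn \eqref{onesided} into a bound of this kind, and regularity follows once the same quantity is small near the final time. Radial test fields had been used for steady flows by J. Frehse and M. R\r{u}\v{z}i\v{c}ka \cite{FR}. We write the resulting identity as a monotonicity formula, as is customary for minimal surfaces with a free boundary (see M. Gr\"uter and J. Jost \cite{GJ}).

The new ingredient is the estimate of the boundary integral. It is classical that the integral of $p+u_3^2$ over the plane $x_3=a$ does not depend on $a$ for a decaying flow. We use a local version of this fact on the surfaces parallel to $\pa\Om$. In case (B) it bounds the slip velocity in $L^2(\pa\Om)$. In case (A) it bounds the normal velocity in $L^2$ on the parallel surfaces. This limits the transport of tangential momentum toward the wall, and the slip velocity can then be estimated with the heat kernel of the half-line. To pass from Theorem \ref{thm-morrey} to regularity we argue directly with the local energy identity, so no $\varepsilon$-regularity theorem at the boundary is needed.

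Section \ref{notation} fixes the notation and the notion of solution, and Section \ref{preliminary} collects the identities and inequalities used later. Theorem \ref{thm-morrey} is proved in Section \ref{morrey}, and Theorems \ref{thm-slip} and \ref{thm-noslip} in Section \ref{regularity}. Two auxiliary lemmas are proved in the appendices.

\section{\bf Notations, cut-off functions and definition of solutions}
\label{notation}

We put $\Om_R(y)=\Om\cap B_R(y)$ and omit $y$ when it is clear. The vorticity is $\om=\curl u$. The letter $c$ stands for constants which may depend on $\Om$, $A$, $T$ and the given solution. They do not depend on times, radii or centers unless this is stated. We write $O(a)$ for a quantity bounded by $ca$.

Let $d(x)$ be the distance from $x\in\overline\Om$ to $\pa\Om$. Near $\pa\Om$, let $\bar x$ be the nearest boundary point, so that $\na d(x)=-n(\bar x)$. Define
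\[
\xi_y(x)=\begin{cases}
x-y&\mbox{if }y\in\Om,\\
\big(I-n(y)\otimes n(y)\big)(\bar x-y)-d(x)\,n(y)&\mbox{if }y\in\pa\Om.
\end{cases}
\]
In both cases $\xi_y(y)=0$ and $\na\xi_y(y)=I$. For $y\in\pa\Om$, the function $|\xi_y|^2$ is the sum of $d^2$ and a function of $\bar x$. Hence
\begin{align}\label{neumann}
\pa_n|\xi_y|^2=0\quad\mbox{on }\pa\Om\qquad(y\in\pa\Om).
\end{align}
We fix $r_0\in(0,1)$, with $r_0^2\le T/2$, so small that the following holds. The maps $d$ and $x\mapsto\bar x$ are smooth on $\{d\le4r_0\}$. For $y\in\pa\Om$ and $x\in\Om_{2r_0}(y)$,
\begin{align}\label{xi}
|\na\xi_y(x)-I|\le c|x-y|,\qquad \tfrac78|x-y|\le|\xi_y(x)|\le\tfrac54|x-y|.
\end{align}
Finally, the domains $R^{-1}\Om_R(y)$ with $y\in\pa\Om$ and $R\le r_0$ are uniformly Lipschitz.

Put $\rho(y)=r_0$ for $y\in\pa\Om$ and $\rho(y)=\min(r_0,d(y))$ for $y\in\Om$. We call $(y,R)$ \emph{admissible} if $0<R\le\rho(y)$. For admissible pairs, the scaled Sobolev inequalities hold in $\Om_R(y)$ with uniform constants.

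Fix a smooth nonincreasing function $w$ on $[0,\infty)$ with $w=1$ on $[0,\frac58]$ and $w=0$ on $[\frac78,\infty)$, and let $W(s)=-sw'(s)\ge0$. For admissible $(y,R)$ we set
\[
w_R=w(|\xi_y|/R),\qquad W_R=W(|\xi_y|/R)\qquad\mbox{in }\Om_R(y),
\]
and extend these functions by zero. They are smooth on $\overline\Om$. Moreover $w_R=1$ in $\Om_{R/2}(y)$, $|\na^kw_R|\le cR^{-k}$ for $k=1,2$, and $\pa_nw_R=0$ on $\pa\Om$.

\begin{defin}[Smooth solution]
A smooth solution on $[0,T)$ is a pair $(u,p)\in C^\infty(\overline\Om\times[0,T))$ which satisfies \eqref{NS} and the boundary condition pointwise.
\end{defin}

By the standard local theory, a solenoidal initial velocity in $H^1(\Om)$ with zero normal trace (zero trace in the no-slip case) generates a strong solution. It is smooth for $t>0$, and its life span is bounded from below in terms of the $H^1$ norm. So our theorems apply to strong solutions after a shift in time, and \eqref{H1} gives the continuation beyond $T$.

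Let $a(u)=2\|{\mathbb D}u\|^2_{L^2(\Om)}+\int_{\pa\Om}Au\cdot u\,dS$, where the boundary term is absent in the no-slip case. Korn's inequality and the trace inequality $\|u\|^2_{L^2(\pa\Om)}\le c\|u\|_{L^2}\|u\|_{H^1}$ give
\begin{align}\label{korn}
c^{-1}\|u\|_{H^1}^2\le a(u)+c\|u\|_{L^2}^2.
\end{align}
Since $\frac12\frac d{dt}\|u\|_{L^2}^2+a(u)=0$, Gronwall's lemma yields
\begin{align}\label{energy}
\sup_{0\le t<T}\|u(t)\|_{L^2}^2+\int_0^T\|u(t)\|_{H^1}^2\,dt\le c.
\end{align}
Norms without an indicated domain are taken over $\Om$. We also need the estimate for the steady Stokes system
\begin{align}\label{stokes}
\|v\|_{H^2}\le c_1\big(\|-\De v+\na\pi\|_{L^2}+\|v\|_{H^1}\big),
\end{align}
valid for smooth $(v,\pi)$ with $\dv v=0$ and either boundary condition. For the no-slip condition see \cite[Chapter IV]{Ga}. For \eqref{navier} it follows from \cite[Theorem 2.1]{AACG}, applied with friction coefficient $1$ and boundary datum $(I-A)v\in H^{1/2}(\pa\Om)$.

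Let $\Lambda=-\na^2d$ be the shape operator of $\pa\Om$, a symmetric map of the tangent plane. Differentiating $u\cdot n=0$ along $\pa\Om$, we see that \eqref{navier} implies
\begin{align}\label{bc}
(\pa_nu)_{\rm tan}=(\Lambda-A)u,\qquad n\times\om=(A-2\Lambda)u\qquad\mbox{on }\pa\Om.
\end{align}

\section{\bf Preliminary estimates}
\label{preliminary}

From now on $(u,p)$ satisfies the hypotheses of Theorem \ref{thm-slip} or of Theorem \ref{thm-noslip}. In both theorems we speak of case (A) when the assumption is on $p_-$, and of case (B) when it is on $\Phi_+$.

\subsection{Momentum flux}

Let
\[
\cF=u\otimes u+pI,\qquad e=|u|^2+|p|.
\]
To treat the two cases together, we define
\[
(\sigma,\kappa,h,g)=\begin{cases}(1,\,1,\,p_+,\,p_-)&\mbox{in case (A)},\\ (-1,\,\frac12,\,\Phi_-,\,\Phi_+)&\mbox{in case (B)}.\end{cases}
\]
For a unit vector $\theta$ we have $\tr\cF-\cF\theta\cdot\theta=2p+|u|^2-(u\cdot\theta)^2=2\Phi-(u\cdot\theta)^2$. Therefore, in both cases,
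\begin{align}\label{sign}
\sigma\tr\cF=\kappa|u|^2+3h-3g,\qquad \sigma\big(\tr\cF-\cF\theta\cdot\theta\big)\ge2h-2g.
\end{align}
Also $0\le h\le e\le\frac32|u|^2+h+g$, so that
\begin{align}\label{trace-e}
\tfrac13e-4g\le\sigma\tr\cF\le3e.
\end{align}
The pressure has mean zero, and $p_-\le g$ or $p_+\le g$. Thus $\|p\|_{L^1}\le2\|g\|_{L^1}$, and by \eqref{energy},
\begin{align}\label{L1}
\int_\Om e(x,t)\,dx\le c\qquad(0\le t<T).
\end{align}
We introduce
\begin{gather*}
E_y(r,t)=\frac1r\int_{\Om_r(y)}e(x,t)\,dx,\qquad M(t)=1+\sup_{0\le s\le t}\ \sup_{y\in\overline\Om,\,r>0}E_y(r,s),\\
\ga(R)=R+\sup_{0<t<T}\ \sup_{y\in\overline\Om}\int_{\Om_R(y)}\frac{g(x,t)}{|x-y|}\,dx.
\end{gather*}
By smoothness $M(t)$ is finite for every $t<T$. The function $\ga$ is nondecreasing, tends to zero as $R\to0$ by \eqref{kato}, and satisfies $R^{-1}\int_{\Om_R(y)}g\,dx\le\ga(R)$.

\subsection{Gradient test fields}

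\begin{lemm}\label{lem-identity}
Let $\chi\in C^\infty(\overline\Om)$ with $\pa_n\chi=0$ on $\pa\Om$. Then at each time
\begin{align}\label{identity}
\int_\Om\cF:\na^2\chi\,dx=L(\chi),
\end{align}
where
\begin{align}\label{Lslip}
L(\chi)=\int_{\pa\Om}u\cdot(A-2\Lambda)\na\chi\,dS
\end{align}
under the Navier condition, and
\begin{align}\label{Lnoslip}
L(\chi)=-\int_{\pa\Om}\chi\,\pa_np\,dS,\qquad |L(\chi)|\le c\,\sup_{\pa\Om}|\chi|
\end{align}
under the no-slip condition.
\end{lemm}

\begin{proof}
Multiply $u_t+\dv\cF=\De u$ by $\na\chi$ and integrate. The field $u_t$ is orthogonal to gradients, and $\cF n\cdot\na\chi=p\,\pa_n\chi=0$ on $\pa\Om$. So \eqref{identity} holds with
\[
L(\chi)=-\int_\Om\De u\cdot\na\chi\,dx=\int_{\pa\Om}(n\times\om)\cdot\na\chi\,dS=-\int_{\pa\Om}\chi\,\De u\cdot n\,dS.
\]
Now \eqref{Lslip} follows from \eqref{bc}. If $u=0$ on $\pa\Om$, then $\De u=\na p$ there, which gives the formula in \eqref{Lnoslip}. The choice $\chi=1$ shows that $\pa_np$ has mean zero on $\pa\Om$. Hence $\|\pa_np\|_{L^1(\pa\Om)}=2\|(\pa_np)_-\|_{L^1(\pa\Om)}\le c$ by \eqref{wall}.
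\end{proof}

\subsection{Parallel surfaces}

Let $\Sigma_b=\{x\in\overline\Om:d(x)=b\}$.

\begin{lemm}\label{lem-surface}
Let $y\in\pa\Om$, $0<R\le r_0$ and $\eta(x)=w\big(|\bar x-y|/(2R)\big)$. Then for $0\le b\le R$ and $0\le t<T$,
\[
\Big|\int_{\Sigma_b}\eta\,\big(p+(u\cdot\na d)^2\big)\,dS\Big|\le cM(t).
\]
\end{lemm}

\begin{proof}
By continuity we may assume $b>0$. Let $f(s)=(s-b)_+\,w(s/(2R))$. Then $|f|\le cR$, $|f'|\le c$ and $f''=\delta_b+O(R^{-1})$. The Lipschitz function $\chi=f(d)\,\eta$ has compact support in $\Om_{4R}(y)$, and in the sense of distributions
\[
\na^2\chi=\eta\,\na d\otimes\na d\ dS|_{\Sigma_b}+O(R^{-1}).
\]
The tensor $\cF$ is smooth and $\dv\dv\cF=0$ in $\Om$, so its pairing with $\na^2\chi$ vanishes. Since $\cF\na d\cdot\na d=p+(u\cdot\na d)^2$, the surface integral is bounded by $cR^{-1}\int_{\Om_{4R}}e\,dx\le cM(t)$.
\end{proof}

\subsection{Interpolation inequalities}

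\begin{lemm}\label{lem-interpolation}
Let $G\subset\R^3$ be a bounded open set, each point of which is the vertex of a cone of height $\ell$ and fixed aperture contained in $G$. Let $v\in C^2(\overline G)$ and $N>0$ satisfy
\[
\int_{G\cap B_r(x)}|v|^2\le N^2r\qquad(x\in G,\ 0<r\le\ell).
\]
Then, with $c_2$ depending only on the aperture,
\begin{align}
\|v\|_{L^4(G)}^2&\le c_2N\|\na v\|_{L^2(G)}+c_2N^2\ell^{-2}|G|^{1/2},\label{int1}\\
\big\|\,|v|\,|\na v|\,\big\|_{L^2(G)}&\le c_2N\|\na^2v\|_{L^2(G)}+c_2N^2\ell^{-3}|G|^{1/2}.\label{int2}
\end{align}
\end{lemm}

\begin{proof}
See Appendix \ref{app-interpolation}.
\end{proof}

\subsection{Local estimate of the pressure}

\begin{lemm}\label{lem-pressure}
If $(y,2R)$ is admissible, then at each time $t\in[0,T)$,
\[
\|p\|_{L^{4/3}(\Om_R)}\le c\|u\|^2_{L^{8/3}(\Om_{2R})}+cR^{1/4}\big(M(t)+R\|u\|_{H^1}\big).
\]
\end{lemm}

\begin{proof}
See Appendix \ref{app-pressure}.
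\end{proof}

\section{\bf Proof of Theorem \ref{thm-morrey}}
\label{morrey}

\subsection{Estimate of the slip velocity}

The next lemma controls the boundary integral \eqref{Lslip}. It is essential that its right-hand side is linear in $M(t)$.

\begin{lemm}\label{lem-slip}
Assume the hypotheses of Theorem \ref{thm-slip}. Let $y\in\pa\Om$ and $0<R\le r_0$. Let $\psi$ be a smooth tangential vector field on $\pa\Om$ which vanishes outside $B_R(y)$ and satisfies $|\na_{\rm tan}^j\psi|\le R^{-j}$ for $j=0,1,2$. Then
\begin{align}\label{slip}
\Big|\int_{\pa\Om}u(x,t)\cdot\psi(x)\,dS\Big|\le cRM(t)\qquad(T/2\le t<T).
\end{align}
\end{lemm}

\begin{proof}
Write $M=M(t)\ge1$ and let $\eta$ be as in Lemma \ref{lem-surface}. Note that $\eta(x)=1$ if $|\bar x-y|\le R$.

\emph{Case} (B). Since $u\cdot\na d=0$ on $\pa\Om$, Lemma \ref{lem-surface} with $b=0$ gives
\[
\frac12\int_{\pa\Om}\eta|u|^2\,dS=\int_{\pa\Om}\eta\,\Phi\,dS-\int_{\pa\Om}\eta\,p\,dS\le\|\Phi_+\|_{L^1(\pa\Om)}+cM\le cM.
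\]
As $\|\psi\|_{L^2(\pa\Om)}\le cR$, we obtain \eqref{slip} from the Cauchy--Schwarz inequality.

\emph{Case} (A). For $b\ge0$ and $0<\tau\le R^2$ consider the truncated Neumann heat kernel of the half-line,
\[
k(b,\tau)=w(b/R)\,w(\tau/R^2)\,(\pi\tau)^{-1/2}\exp\Big(-\frac{b^2}{4\tau}\Big).
\]
It satisfies $\pa_bk(0,\tau)=0$ and
\begin{align}\label{kernel}
0\le k\le c\tau^{-1/2},\qquad|\pa_bk|\le c\tau^{-1}\exp\Big(-\frac{b^2}{8\tau}\Big),\qquad|\pa_b^2k-\pa_\tau k|\le cR^{-3}.
\end{align}
For $t-R^2\le s<t$ put $\tau=t-s$ and
\[
\varphi(x,s)=k(d(x),\tau)\,\tilde\psi(x),\qquad\tilde\psi(x)=\psi(\bar x).
\]
The field $\varphi$ is supported in $Z=\{x\in\overline\Om:d(x)\le R,\ |\bar x-y|\le R\}$, and $\int_Ze(x,s)\,dx\le2RM$. We have $\tilde\psi\cdot\na d=0$ and $(\na d\cdot\na)\tilde\psi=0$. In particular $\varphi\cdot n=0$ and $\pa_n\varphi=0$ on $\pa\Om$. Hence the equations and \eqref{bc} give
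\begin{align*}
\frac d{ds}\int_\Om u\cdot\varphi\,dx&=\int_\Om u\cdot(\pa_s\varphi+\De\varphi)\,dx+\int_\Om k\,\cF:\na\tilde\psi\,dx\\
&\quad+\int_\Om\pa_bk\,(u\cdot\na d)(u\cdot\tilde\psi)\,dx+\int_{\pa\Om}(\Lambda-A)u\cdot\varphi\,dS\\
&=:I_1+I_2+I_3+I_4.
\end{align*}
The pressure does not appear in $I_3$ because $\tilde\psi\cdot\na d=0$. The integral $\int_\Om u\cdot\varphi\,dx$ vanishes at $s=t-R^2$ and tends to $\int_{\pa\Om}u(x,t)\cdot\psi\,dS$ as $s\to t$. It is therefore enough to show that $\int_{t-R^2}^t|I_i|\,ds\le cRM$ for each $i$.

We have
\[
\pa_s\varphi+\De\varphi=(\pa_b^2k-\pa_\tau k+\pa_bk\,\De d)\,\tilde\psi+k\,\De\tilde\psi=O\big(R^{-2}\tau^{-1/2}+|\pa_bk|\big).
\]
Moreover $\|u\|_{L^1(Z)}\le cR^2M^{1/2}$, $\|u\|_{L^2(Z)}\le cR^{1/2}M^{1/2}$ and $\|\pa_bk\|_{L^2(Z)}\le cR\tau^{-3/4}$. Together with $|\na\tilde\psi|\le cR^{-1}$, this gives
\[
|I_1|+|I_2|\le cM\big(\tau^{-1/2}+R^{3/2}\tau^{-3/4}\big),
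\]
and the integral of the right-hand side over $0<\tau<R^2$ is at most $cRM$.

For $I_3$ we use the lower bound $p\ge-g$. By Lemma \ref{lem-surface},
\[
\int_{\Sigma_b}\eta\,(u\cdot\na d)^2\,dS\le cM+\int_{\Sigma_b}\eta\,g\,dS\qquad(0\le b\le R).
\]
Multiply by $|\pa_bk|^2$ and integrate in $b$. The coarea formula, H\"older's inequality and \eqref{kernel} yield
\begin{align*}
\int_Z|\pa_bk|^2(u\cdot\na d)^2\,dx&\le cM\tau^{-3/2}+\|g\|_{L^{3/2}}\big\|\eta\,|\pa_bk|^2\big\|_{L^3}\\
&\le cM\tau^{-3/2}+c\tau^{-2}\big(R^2\tau^{1/2}\big)^{1/3}\le cMR^{2/3}\tau^{-11/6},
\end{align*}
where we used $\tau\le R^2$. By the Cauchy--Schwarz inequality, $|I_3|\le cMR^{5/6}\tau^{-11/12}$. Its integral over $0<\tau<R^2$ is at most $cRM$.

Finally, the trace inequality and \eqref{energy} give
\[
|I_4|\le cR\tau^{-1/2}\|u\|_{L^2(\pa\Om)}\le cR\tau^{-1/2}\|u\|_{H^1}^{1/2},
\]
and so
\[
\int_{t-R^2}^t|I_4|\,ds\le cR\Big(\int_0^1\tau^{-2/3}d\tau\Big)^{3/4}\Big(\int_0^T\|u\|_{H^1}^2\,ds\Big)^{1/4}\le cR.
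\]
This proves \eqref{slip}.
\end{proof}

\subsection{Monotonicity formula}

For admissible $(y,R)$ define
\begin{align}\label{V}
V_y(R,t)=\frac\sigma R\int_\Om w_R\tr\cF\,dx=\frac1R\int_\Om w_R\big(\kappa|u|^2+3h-3g\big)\,dx.
\end{align}
By \eqref{trace-e},
\begin{align}\label{VE}
\tfrac16E_y(R/2,t)-4\ga(R)\le V_y(R,t)\le3E_y(R,t).
\end{align}

\begin{lemm}\label{lem-monotone}
Let $(y,R)$ be admissible, $0<r\le R$ and $T/2\le t<T$. Then
\begin{align}\label{monotone}
V_y(r,t)+\int_{\Om_R(y)\cap\{r\le|\xi_y|\le R/2\}}\frac h{|\xi_y|}\,dx\le V_y(R,t)+cM(t)\ga(R).
\end{align}
\end{lemm}

\begin{proof}
Write $\xi=\xi_y$, $\theta=\xi/|\xi|$ and $M=M(t)$. For $0<s\le R$ let
\[
\chi_s(x)=-\int_{|\xi(x)|}^\infty\lambda\,w(\lambda/s)\,d\lambda\quad\mbox{in }\Om_s(y),\qquad\chi_s=0\quad\mbox{elsewhere}.
\]
Near $y$ this is a smooth function of $|\xi|^2$. Thus $\chi_s\in C^\infty(\overline\Om)$, $|\na^j\chi_s|\le cs^{2-j}$ for $0\le j\le3$, and $\pa_n\chi_s=0$ by \eqref{neumann}. Its gradient in the variable $\xi$ is $w_s\xi$, and its Hessian in $\xi$ is $w_sI-W_s\,\theta\otimes\theta$. By the chain rule and \eqref{xi},
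\[
\na^2\chi_s=w_sI-W_s\,\theta\otimes\theta+O(s)\qquad\mbox{in }\Om_s(y).
\]

We claim that $|L(\chi_s)|\le cs^2M$. If $y\in\Om$, then $L(\chi_s)=0$. If $y\in\pa\Om$, the claim follows from \eqref{Lnoslip} in the no-slip case. In the Navier case it follows from \eqref{Lslip} and Lemma \ref{lem-slip}, applied with radius $s$ to the tangential field $\psi=(cs)^{-1}(A-2\Lambda)\na\chi_s$. Hence \eqref{identity} becomes
\[
\int_\Om w_s\tr\cF\,dx=\int_\Om W_s\,\cF\theta\cdot\theta\,dx+O(s^2M).
\]
Since $\pa_sw_s=W_s/s$, this identity and \eqref{sign} give
\begin{align*}
\pa_sV_y(s,t)&=\frac\sigma{s^2}\int_\Om(W_s-w_s)\tr\cF\,dx
=\frac\sigma{s^2}\int_\Om W_s\big(\tr\cF-\cF\theta\cdot\theta\big)\,dx+O(M)\\
&\ge\frac2{s^2}\int_\Om W_s\,(h-g)\,dx-cM.
\end{align*}
We integrate from $r$ to $R$. At a point of $\Om_R(y)$,
\[
\int_r^R\frac2{s^2}\,W\Big(\frac{|\xi|}s\Big)\,ds=\frac2{|\xi|}\int_{|\xi|/R}^{|\xi|/r}W(\lambda)\,d\lambda.
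\]
The function $W$ is supported in $[\frac58,\frac78]$, and $\int_0^\infty W=\int_0^\infty w\in[\frac12,1]$. So the last expression is always between $0$ and $2/|\xi|$, and it is at least $1/|\xi|$ when $r\le|\xi|\le R/2$. The contribution of $g$ is therefore at most $c\ga(R)$, and \eqref{monotone} follows.
\end{proof}

\subsection{Estimate of $M(t)$}

If $r\le R/2$, we apply \eqref{monotone} to the radii $2r$ and $R$ and use \eqref{VE}. If $R/2<r\le R$, then $E_y(r,t)\le2E_y(R,t)$. Thus, for admissible $(y,R)$ and $T/2\le t<T$,
\begin{align}\label{Emono}
E_y(r,t)\le18E_y(R,t)+cM(t)\ga(R)\qquad(0<r\le R).
\end{align}
This estimate extends to nearby centers.

\begin{lemm}\label{lem-near}
Let $(y,R)$ be admissible and $T/2\le t<T$. Then for $z\in\overline\Om\cap B_{R/8}(y)$ and $0<r\le R/8$,
\[
E_z(r,t)\le cE_y(R,t)+cM(t)\ga(R).
\]
\end{lemm}

\begin{proof}
If $y\in\Om$, then $(z,R/2)$ is admissible and $E_z(R/2,t)\le2E_y(R,t)$, so \eqref{Emono} applies.

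Let $y\in\pa\Om$. Then $d(z)<R/8$ and $|\bar z-y|<R/4$, so that $E_{\bar z}(R/2,t)\le2E_y(R,t)$. If $r\ge d(z)$, then $E_z(r,t)\le2E_{\bar z}(2r,t)$, and we apply \eqref{Emono} to the pair $(\bar z,R/2)$. If $r<d(z)$, we apply \eqref{Emono} to the admissible pair $(z,d(z))$ and then use the bound just obtained for $E_z(d(z),t)$.
\end{proof}

We can now prove Theorem \ref{thm-morrey}. Let $0<R\le r_0$ and $T/2\le t<T$. By \eqref{L1}, $E_z(r,t)\le c/R$ for all $z\in\overline\Om$ and $r\ge R/8$. For $r<R/8$ we use Lemma \ref{lem-near} with $y=\bar z$ if $d(z)<R/8$, and \eqref{Emono} for the pair $(z,R/8)$ otherwise. In every case
\[
E_z(r,t)\le\frac cR+cM(t)\ga(R).
\]
Since $M$ is nondecreasing, it follows that
\[
M(t)\le M(T/2)+\frac cR+c\,\ga(R)\,M(t).
\]
Fix $R$ so small that $c\,\ga(R)\le\frac12$. As $M(t)$ is finite, the last term can be absorbed, and we obtain
\begin{align}\label{Mbound}
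\sup_{0\le t<T}M(t)<\infty.
\end{align}
Theorem \ref{thm-morrey} is proved.

\section{\bf Proof of Theorems \ref{thm-slip} and \ref{thm-noslip}}
\label{regularity}

From now on the bound \eqref{Mbound} is included in the constants $c$. We first show that $V_y(R,t)$ is small when $R$ is small and $t$ is close to $T$. The reason is as follows. By monotonicity, there are radii and times at which the scaled local energy is almost maximal. Very little energy can have been dissipated just before such a time, and this prevents concentration at $y$.

In Subsections \ref{sub-local} and \ref{sub-density} the point $y\in\overline\Om$ is fixed, and the constants may depend on $y$.

\subsection{Local energy estimate}\label{sub-local}

For $R\le\rho(y)$ and $0\le s\le t<T$ put
\begin{gather*}
J(R,t)=\frac1R\int_\Om w_R|u(x,t)|^2\,dx,\qquad D(R;s,t)=\frac1R\int_s^t\!\!\int_{\Om_R}|\na u|^2\,dx\,dt',\\
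\varepsilon(s)=\int_s^T\|u(t')\|_{H^1}^2\,dt'.
\end{gather*}
By \eqref{energy}, $\varepsilon(s)\to0$ as $s\to T$.

\begin{lemm}\label{lem-local}
If $2R\le\rho(y)$ and $0\le s\le t<T$, then
\begin{align}\label{local}
J(R,t)+D(R/2;s,t)\le J(R,s)+c\,\frac{t-s}{R^2}+c\,\frac{\sqrt{t-s}}R\,D(2R;s,t)^{1/2}+c\,\varepsilon(s).
\end{align}
Moreover,
\begin{align}\label{dissipation}
D(R;t-R^2,t)\le c\qquad(0<R\le\rho(y),\ T/2\le t<T).
\end{align}
\end{lemm}

\begin{proof}
We have $\|u\|^2_{L^{8/3}(\Om_{2R})}\le\|u\|_{L^2(\Om_{2R})}\|u\|_{L^4(\Om_{2R})}\le cR^{1/2}\|u\|_{L^4(\Om_{2R})}$. By \eqref{int1} with $G=\Om_{2R}$ and $\ell$ comparable to $R$,
\[
\|u\|^2_{L^4(\Om_{2R})}\le c\|\na u\|_{L^2(\Om_{2R})}+cR^{-1/2}.
\]
These two bounds, Lemma \ref{lem-pressure} and Young's inequality give
\begin{align}\label{flux}
\notag\int_{\Om_R}e\,|u|\,dx&\le\|e\|_{L^{4/3}(\Om_R)}\|u\|_{L^4(\Om_R)}
\le c\big(R^{1/2}\|u\|^2_{L^4(\Om_{2R})}+1+R^2\|u\|_{H^1}^2\big)\\
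&\le c\big(1+R^{1/2}\|\na u\|_{L^2(\Om_{2R})}+R^2\|u\|_{H^1}^2\big).
\end{align}
Since $u\cdot n=0$ and $\pa_nw_R=0$ on $\pa\Om$, the local energy identity reads
\begin{multline*}
\frac d{dt}\int_\Om w_R|u|^2\,dx+2\int_\Om w_R|\na u|^2\,dx\\
=\int_\Om\big(|u|^2\De w_R+2\Phi\,u\cdot\na w_R\big)\,dx+2\int_{\pa\Om}w_R\,\pa_nu\cdot u\,dS.
\end{multline*}
The boundary term vanishes in the no-slip case. In the Navier case, by \eqref{bc}, it is at most $cR\|u\|^2_{L^4(\pa\Om)}\le cR\|u\|^2_{H^1}$. By \eqref{Mbound} and \eqref{flux}, the whole right-hand side is bounded by
\[
c\big(R^{-1}+R^{-1/2}\|\na u\|_{L^2(\Om_{2R})}+R\|u\|^2_{H^1}\big).
\]
We divide by $R$, integrate in time and apply the Cauchy--Schwarz inequality. This gives \eqref{local}.

Write $D_*(R)=D(R;t-R^2,t)$. Taking $s=t-R^2/4$ in \eqref{local}, we get
\[
D_*(R/2)\le c+cD_*(2R)^{1/2}\le c+\tfrac12D_*(2R).
\]
For $\rho(y)/4\le R\le\rho(y)$ we have $D_*(R)\le c/\rho(y)$ by \eqref{energy}. Now \eqref{dissipation} follows by iteration.
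\end{proof}

\subsection{Vanishing of the density}\label{sub-density}

Define
\[
\Theta=\lim_{\delta\to0}\ \sup\big\{V_y(R,t):0<R<\delta,\ T-\delta<t<T\big\}.
\]
By \eqref{VE} and \eqref{Mbound}, $0\le\Theta<\infty$.

\begin{lemm}\label{lem-density}
$\Theta=0$.
\end{lemm}

\begin{proof}
\emph{Step 1: almost maximal energy.} Choose $r_j\to0$ and $t_j\to T$ with $V_y(r_j,t_j)\to\Theta$, and put $R_j=\sqrt{r_j}$. Let $\mu>0$ be fixed. For large $j$ we have $r_j<\mu R_j<\rho(y)/2$. By \eqref{monotone} and the definition of $\Theta$,
\[
V_y(\mu R_j,t_j)\to\Theta.
\]
The same holds with $2\mu$ in place of $\mu$. We apply \eqref{monotone} to the radii $r_j$ and $2\mu R_j$, and use $h\le e$ on $\{|\xi_y|<r_j\}$. This gives
\[
\frac1{\mu R_j}\int_\Om w_{\mu R_j}\,h(x,t_j)\,dx\le V_y(2\mu R_j,t_j)-V_y(r_j,t_j)+c\,\ga(2\mu R_j)+\frac{c\,r_j}{\mu R_j}\longrightarrow0.
\]
By \eqref{V} we conclude that
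\begin{align}\label{max1}
\kappa J(\mu R_j,t_j)\to\Theta.
\end{align}
On the other hand, $\kappa J(R,s)\le V_y(R,s)+3\ga(R)$ because $h\ge0$. Hence
\begin{align}\label{max2}
\limsup_{j\to\infty}\big(J(\mu R_j,s_j)-J(\mu R_j,t_j)\big)\le0\qquad\mbox{whenever }s_j\to T.
\end{align}

\emph{Step 2: small dissipation.} Fix $\tau\in(0,2^{-8})$ and let $s_j=t_j-\tau R_j^2$. The constants below do not depend on $\tau$. We apply \eqref{local} with $R=4R_j$, and use \eqref{max2} and \eqref{dissipation}. We obtain
\[
\limsup_{j\to\infty}D(2R_j;s_j,t_j)\le c\,\tau^{1/2}.
\]
We insert this bound in \eqref{local} with $R=R_j$ and use \eqref{max2} again. It follows that
\[
\limsup_{j\to\infty}D(R_j/2;s_j,t_j)\le c\,\tau+c\,\tau^{1/2}\tau^{1/4}\le c\,\tau^{3/4}.
\]
The interval $[s_j,t_j]$ has length $\tau R_j^2$. So for large $j$ it contains a time $s_j'$ with
\[
\int_{\Om_{R_j/2}}|\na u(x,s_j')|^2\,dx\le c\,\tau^{-1/4}R_j^{-1}.
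\]
By Sobolev's inequality and \eqref{Mbound}, $\|u(s_j')\|^2_{L^6(\Om_{R_j/2})}\le c\,\tau^{-1/4}R_j^{-1}$.

\emph{Step 3: a smaller radius.} Let $\mu=\tau^{3/8}<\frac12$. By H\"older's inequality,
\[
J(\mu R_j,s_j')\le c\,\mu R_j\|u(s_j')\|^2_{L^6(\Om_{R_j/2})}\le c\,\mu\,\tau^{-1/4}=c\,\tau^{1/8}.
\]
Also $t_j-s_j'\le\tau R_j^2=\tau^{1/4}(\mu R_j)^2$. Thus \eqref{local} with $R=\mu R_j$, together with \eqref{dissipation}, gives
\[
J(\mu R_j,t_j)\le c\,\tau^{1/8}+c\,\varepsilon(s_j').
\]
Letting $j\to\infty$ and using \eqref{max1}, we find $\Theta\le c\,\tau^{1/8}$. Since $\tau$ can be taken arbitrarily small, $\Theta=0$.
\end{proof}

\subsection{Uniform smallness}

Let $N>0$. By Lemma \ref{lem-density} and \eqref{VE}, for each $y\in\overline\Om$ we have $E_y(R,t)\to0$ as $(R,t)\to(0,T)$. By Lemma \ref{lem-near}, there are $R_y\in(0,\rho(y)]$ and $t_y\in[T/2,T)$ such that
\[
E_z(r,t)\le N^2\qquad\mbox{for }z\in\overline\Om\cap B_{R_y/8}(y),\quad0<r\le R_y/8,\quad t_y\le t<T.
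\]
Finitely many of the balls $B_{R_y/8}(y)$ cover $\overline\Om$. Hence there are $\ell>0$ and $t_*<T$ such that
\begin{align}\label{small}
\int_{\Om_r(z)}|u(x,t)|^2\,dx\le N^2r\qquad(z\in\overline\Om,\ 0<r\le\ell,\ t_*\le t<T).
\end{align}

\subsection{Uniform boundedness in $H^1(\Om)$}

The domain $\Om$ satisfies the cone condition of Lemma \ref{lem-interpolation} with a fixed aperture and any sufficiently small height. Let $c_1$ and $c_2$ be the constants in \eqref{stokes} and \eqref{int2}, and choose $N=(3c_1c_2)^{-1}$. Take $\ell$ and $t_*$ as in \eqref{small}, decreasing $\ell$ if necessary.

Let $t_*\le t<T$ and $X=\|(u\cdot\na)u\|_{L^2}$. By \eqref{int2}, \eqref{stokes} and the equations,
\[
X\le c_2N\|u\|_{H^2}+c\le\tfrac13\big(\|u_t\|_{L^2}+X+\|u\|_{H^1}\big)+c.
\]
Therefore $X^2\le\frac12\|u_t\|_{L^2}^2+\|u\|_{H^1}^2+c$. Multiplying \eqref{NS} by $u_t$, we obtain
\[
\|u_t\|_{L^2}^2+\frac12\frac d{dt}a(u)\le X\|u_t\|_{L^2}\le\tfrac12X^2+\tfrac12\|u_t\|_{L^2}^2.
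\]
It follows that $\frac d{dt}a(u)\le\|u\|^2_{H^1}+c$ on $[t_*,T)$. The right-hand side is integrable by \eqref{energy}, so $a(u)$ is bounded from above. Now \eqref{korn} gives \eqref{H1}. This proves Theorems \ref{thm-slip} and \ref{thm-noslip}.

\appendix

\section{Proof of Lemma \ref{lem-interpolation}}
\label{app-interpolation}

We follow the method of L. I. Hedberg \cite{He}. For $m=1,2$ let $H_m$ be the Hardy--Littlewood maximal function of $|\na^mv|\,1_G$. Let $x\in G$, $0<r\le\ell$ and $0\le j<m$. Sobolev's integral representation (see \cite[Sections 4.1 and 4.2]{BS}), applied in the cone of height $r$ with vertex $x$, gives
\[
|\na^jv(x)|\le cr^{-3-j}\int_{G\cap B_r(x)}|v|\,dz+c\int_{G\cap B_r(x)}\frac{|\na^mv(z)|}{|x-z|^{3-m+j}}\,dz.
\]
Here $c$ depends only on the aperture. We estimate the first term by the hypothesis, and split the second integral into dyadic shells. Then
\begin{align}\label{hedberg}
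|\na^jv(x)|\le cr^{-1-j}\big(N+r^{m+1}H_m(x)\big).
\end{align}
Choose $r=\min\{\ell,(N/H_m(x))^{1/(m+1)}\}$. Then the right-hand side of \eqref{hedberg} is at most $cNr^{-1-j}$, and $r^{-m-1}\le\ell^{-m-1}+H_m(x)/N$. For $m=1$ and $m=2$, respectively, we obtain
\[
|v|^2\le cNH_1+cN^2\ell^{-2},\qquad|v|\,|\na v|\le cNH_2+cN^2\ell^{-3}\qquad\mbox{in }G.
\]
The maximal operator is bounded on $L^2(\R^3)$, so \eqref{int1} and \eqref{int2} follow.

\section{Proof of Lemma \ref{lem-pressure}}
\label{app-pressure}

We localize the duality argument with the Neumann problem which is used, for example, in \cite{KNZ}. Let $f\in C_0^\infty(\Om_R(y))$ with $\|f\|_{L^4}\le1$. Its mean value $f_\Om$ over $\Om$ satisfies $|f_\Om|\le c$. Let $v\in C^\infty(\overline\Om)$ solve
\[
\De v=f-f_\Om\quad\mbox{in }\Om,\qquad\pa_nv=0\quad\mbox{on }\pa\Om,\qquad v(y)=0.
\]
The $W^{2,q}$ estimates for this problem and Sobolev's inequality give
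\[
\|\na^2v\|_{L^4}\le c,\qquad\|\na v\|_{L^6}\le c\|f\|_{L^2}\le cR^{3/4}.
\]
By the scaled embedding $W^{1,4}\subset L^\infty$ in $\Om_{2R}$,
\[
\|\na v\|_{L^\infty(\Om_{2R})}\le cR^{1/4}\|\na^2v\|_{L^4}+cR^{-1/2}\|\na v\|_{L^6}\le cR^{1/4},
\]
and hence $|v|\le cR^{5/4}$ in $\Om_{2R}$.

Put $\chi=w_{2R}\,v$. Then $\pa_n\chi=0$ on $\pa\Om$, and $\chi$ vanishes outside $B_{2R}(y)$. We have $|\chi|\le cR^{5/4}$, $|\na\chi|\le cR^{1/4}$ and, since $w_{2R}=1$ on the support of $f$,
\[
\na^2\chi=w_{2R}\na^2v+O(R^{-3/4}),\qquad\De\chi=f+O(R^{-3/4}).
\]
Therefore \eqref{identity} yields
\[
\Big|\int_\Om pf\,dx\Big|\le c\|u\|^2_{L^{8/3}(\Om_{2R})}+cR^{-3/4}\int_{\Om_{2R}}e\,dx+|L(\chi)|.
\]
The second term on the right is at most $cR^{1/4}M(t)$. In the no-slip case $|L(\chi)|\le cR^{5/4}$ by \eqref{Lnoslip}. In the Navier case, by \eqref{Lslip},
\[
|L(\chi)|\le cR^{1/4}\|u\|_{L^1(\pa\Om\cap B_{2R}(y))}\le cR^{5/4}\|u\|_{L^2(\pa\Om)}\le cR^{5/4}\|u\|_{H^1}.
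\]
Taking the supremum over $f$ proves the lemma.

\begin{thebibliography}{99}

\bibitem{AACG} P. Acevedo Tapia, C. Amrouche, C. Conca and A. Ghosh, \emph{Stokes and Navier--Stokes equations with Navier boundary conditions}, J. Differential Equations 285 (2021), 258--320. The theorem number refers to arXiv:1805.07760.

\bibitem{BCJ} H.-O. Bae, H. J. Choe and B. J. Jin, \emph{Pressure representation and boundary regularity of the Navier--Stokes equations with slip boundary condition}, J. Differential Equations 244 (2008), 2741--2763.

\bibitem{BW} T. Barker and W. Wang, \emph{Estimates of the singular set for the Navier--Stokes equations with supercritical assumptions on the pressure}, arXiv:2111.15444.

\bibitem{BG} L. C. Berselli and G. P. Galdi, \emph{Regularity criteria involving the pressure for the weak solutions to the Navier--Stokes equations}, Proc. Amer. Math. Soc. 130 (2002), 3585--3595.

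\bibitem{BS} S. C. Brenner and L. R. Scott, \emph{The Mathematical Theory of Finite Element Methods}, 3rd ed., Springer, 2008.

\bibitem{FR} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, \emph{On the regularity of the stationary Navier--Stokes equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 63--95.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GJ} M. Gr\"uter and J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 129--169.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{KL} K. Kang and J. Lee, \emph{On regularity criteria in conjunction with the pressure of the Navier--Stokes equations}, Int. Math. Res. Not. (2006), Art. ID 80762.

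\bibitem{Ka} S. Kaniel, \emph{A sufficient condition for smoothness of solutions of Navier--Stokes equations}, Israel J. Math. 6 (1968), 354--358.

\bibitem{KNZ} A. Kubica, B. Nowakowski and W. M. Zaj\c{a}czkowski, \emph{Regularity criteria of weak solutions to NSE in some bounded domains involving the pressure}, arXiv:1302.4629.

\bibitem{NN} J. Ne\v{c}as and J. Neustupa, \emph{New conditions for local regularity of a suitable weak solution to the Navier--Stokes equation}, J. Math. Fluid Mech. 4 (2002), 237--256.

\bibitem{NNK} J. Neustupa, \v{S}. Ne\v{c}asov\'a and P. Ku\v{c}era, \emph{A pressure associated with a weak solution to the Navier--Stokes equations with Navier's boundary conditions}, arXiv:1911.04007.

\bibitem{SS} G. Seregin and V. \v{S}ver\'ak, \emph{Navier--Stokes equations with lower bounds on the pressure}, Arch. Ration. Mech. Anal. 163 (2002), 65--86.

\bibitem{St} M. Struwe, \emph{On a Serrin-type regularity criterion for the Navier--Stokes equations in terms of the pressure}, J. Math. Fluid Mech. 9 (2007), 235--242.

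\end{thebibliography}

\end{document}
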